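\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Totally Odd Clique Immersions From Maximum Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
McFarland proved that a graph with no totally odd immersion of $K_t$ is the union of a bipartite graph and a graph with no immersion of $K_{98{,}000t+4{,}410{,}071}$. We give a short proof of this theorem, with the excluded clique reduced to $K_{7t}$. The proof consists of one application of Menger's theorem and two greedy choices. As a consequence, graphs with no totally odd immersion of $K_t$ are $(50t+6)$-colorable.
\end{abstract}

\section{Introduction}

Hadwiger's Conjecture~\cite{Hadwiger} began a long study of how many colors a graph can need if it does not contain $K_t$ in some prescribed sense. For minors, a bound linear in $t$ was obtained only recently~\cite{NorinSteiner}. For immersions, a linear bound is due to DeVos et al.~\cite{DeVos}. Both relations have ``odd'' versions, which impose parity conditions that bipartite graphs cannot meet. One would like to reduce each odd problem to its parity-free counterpart. Steiner~\cite{Steiner} found a short reduction for minors, and the purpose of this paper is to give a short one for immersions.

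An \emph{immersion} of $K_t$ in a graph $G$ consists of $t$ distinct vertices and, for each pair of them, a trail joining that pair, where no two of the trails share an edge. It is \emph{totally odd} if all of these trails have odd length. Graphs may have loops and parallel edges. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $t$ be a positive integer, let $G$ be a graph with no totally odd $K_t$-immersion, and let $F$ be a maximum cut of $G$. Then $G\setminus F$ has no $K_{7t}$-immersion. In particular, $G$ is the union of a bipartite graph and a graph with no $K_{7t}$-immersion.
\end{theorem}

McFarland~\cite[Theorem~1.1]{McFarland} proved this with $98{,}000t+4{,}410{,}071$ in place of $7t$. An immersion of a clique contains an immersion of every smaller clique, so Theorem~\ref{thm:main} implies that theorem for every $t$. The only outside result in our proof is Menger's theorem.

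McFarland used the decomposition to color graphs with no totally odd $K_t$-immersion with $700{,}000t+32{,}000{,}000$ colors. The same deduction now gives a smaller bound.

\begin{corollary}\label{cor:coloring}
For each positive integer $t$, a loopless graph with no totally odd $K_t$-immersion has chromatic number at most $50t+6$.
\end{corollary}

The proof is also constructive, in the following sense.

\begin{theorem}\label{thm:algorithm}
Given a graph $G$, a cut $F$ of $G$, and a $K_{7t}$-immersion in $G\setminus F$, one can find either a totally odd $K_t$-immersion in $G$ or a cut larger than $F$ in time $\mathcal{O}(t^2(|V(G)|+|E(G)|))$.
\end{theorem}

\subsection{Related work}

Lescure and Meyniel~\cite{LescureMeyniel} and Abu-Khzam and Langston~\cite{AbuKhzamLangston} proposed immersion analogues of Hadwiger's Conjecture, asking whether $t-1$ colors suffice when $K_t$ is excluded. We use the following bound of Gauthier, Le, and Wollan, and only to deduce Corollary~\ref{cor:coloring}.

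\begin{theorem}[{\cite[Theorem~1.6]{GLW}}]\label{thm:GLW}
A loopless graph with no $K_t$-immersion has chromatic number at most $\lceil 3.54t+3\rceil$.
\end{theorem}

Churchley~\cite{Churchley} conjectured that $t-1$ colors still suffice when only totally odd $K_t$-immersions are excluded. Kawarabayashi's work on totally odd subdivisions~\cite{Kawarabayashi} gives a quadratic bound, and McFarland~\cite{McFarland} gave the first linear one. Like Churchley and McFarland, we work with trails, which may pass through the $t$ chosen vertices. Jim\'enez, Quiroz, and Thraves Caro~\cite{JQT} posed the conjecture for \emph{strong} immersions, in which the trails must be paths whose interiors avoid these vertices. Echeverr\'ia and McDonald~\cite{EcheverriaMcDonald} and Bustamante~\cite{Bustamante} have recently made progress on that version for graphs of bounded independence number. Our argument does not produce strong immersions.

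\subsection{Comparison to previous approaches}

We take two ideas from~\cite{McFarland}. One is to let the bipartite graph have as many edges as possible. The other is to assemble the odd immersion from a supply of odd trails and a structure providing even connections; this plan also appears in~\cite{Churchley, MMW}.

In~\cite{McFarland}, the even structure is a totally even clique immersion, extracted with the minimum degree theorem of~\cite{GLW}. The odd trails come from the Erd\H{o}s--P\'osa theorem for odd $A$-paths~\cite{GGRSV}, which has two outcomes. If there are many odd trails, they must be disentangled from the immersion, closed up into circuits, and concentrated on a few vertices, around which a new clique immersion is built. If instead a small set of edges meets them all, an analysis of edge blocks yields a larger bipartite subgraph.

The main new point here is to use the maximality of $F$ to \emph{construct} the odd trails. We choose the first edge of each trail in advance, and Menger's theorem supplies all of the remaining edges from $F$ (Lemma~\ref{lem:odd}). The clique immersion lies in $G\setminus F$, so there is nothing to disentangle, and no second outcome arises. We cannot choose where an individual trail ends, but we know how many trails end at each vertex. Two branch trails then suffice to lead each one to its proper destination. In place of a totally even clique immersion, we therefore need only a weaker structure, which a greedy argument provides (Lemma~\ref{lem:even}).

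Some of the ingredients are familiar. Inequality~\eqref{eq:cut} below is the standard cut condition satisfied by a maximum cut; its role in multicommodity flows and odd cycle packing is studied in~\cite{Seymour, GeelenGuenin}. Routing pairs along paths of length two by means of an edge-coloring is used in~\cite{DeVos}. Lemma~\ref{lem:even} is similar in spirit to a step in~\cite{GLW}, where a maximal family of edge-disjoint odd triangles is removed from an auxiliary graph in order to control the parities of the remaining edges.

\section{Preliminaries}

All graphs are finite. A \emph{trail} is a walk that repeats no edge, and it is \emph{odd} or \emph{even} according to its number of edges. The $t$ vertices of a $K_t$-immersion are its \emph{branch vertices}, and its trails are its \emph{branch trails}. We write $P_{uv}$ for the branch trail between $u$ and $v$, traversed from $u$ to $v$, and $p(uv)\in\mathbb{Z}_2$ for its length modulo $2$.

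For $F\subseteq E(G)$, the graph $G\setminus F$ is obtained by deleting the edges in $F$. For $U\subseteq V(G)$, the \emph{cut} $\delta(U)$ is the set of edges with exactly one end in $U$. A cut is \emph{maximum} if no cut has more edges. If $F=\delta(X)$ is a maximum cut, then $F\mathbin{\triangle}\delta(U)=\delta(X\mathbin{\triangle}U)$ is no larger than $F$. Hence
\begin{equation}\label{eq:cut}
|\delta(U)\cap F|\;\geq\;|\delta(U)\setminus F| \qquad\text{for every } U\subseteq V(G).
\end{equation}

We use the edge version of Menger's theorem (see~\cite[Section~3.3]{Diestel}): if every cut separating two vertices $x$ and $y$ has at least $m$ edges, then there are $m$ edge-disjoint paths from $x$ to $y$. Together with~\eqref{eq:cut}, it gives us our odd trails.

\begin{lemma}\label{lem:odd}
Let $F=\delta(X)$ be a maximum cut of a graph $G$. Let $e_1,\dots,e_m$ be distinct edges, where $e_i$ has ends $u_i,v_i\in X$. Then there are a permutation $\pi$ of $\{1,\dots,m\}$ and edge-disjoint odd trails $T_1,\dots,T_m$ such that $T_i$ goes from $u_i$ to $u_{\pi(i)}$ and has all of its edges in $F\cup\{e_i\}$.
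\end{lemma}

\begin{proof}
Form a graph $H$ from $(V(G),F)$ by adding two vertices $x,y$ and, for each $i$, a new edge $f_i$ from $x$ to $v_i$ and a new edge $g_i$ from $u_i$ to $y$. Consider the cut of $H$ defined by $U\cup\{x\}$, where $U\subseteq V(G)$. Let $k$ be the number of indices $i$ for which this cut contains neither $f_i$ nor $g_i$. For each such index we have $v_i\in U$ and $u_i\notin U$, so $e_i\in\delta(U)\setminus F$. By~\eqref{eq:cut}, the cut contains at least $k$ edges of $F$. It also contains at least $m-k$ new edges, and so it has at least $m$ edges in total.

By Menger's theorem, $H$ has $m$ edge-disjoint paths from $x$ to $y$. Since $x$ and $y$ have degree $m$, there is a permutation $\pi$ such that the path beginning with $f_i$ ends with $g_{\pi(i)}$. Deleting $x$ and $y$ from this path leaves a path $Q_i$ from $v_i$ to $u_{\pi(i)}$, possibly of length zero, with all of its edges in $F$. Both ends of $Q_i$ are in $X$ and each of its edges crosses $\delta(X)$, so $Q_i$ is even. Let $T_i$ be $e_i$ followed by $Q_i$.
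\end{proof}

\section{Finding even connections}

We now try to build a totally odd $K_t$-immersion greedily inside a larger clique immersion, using three branch trails for each pair. When the attempt gets stuck, it reveals $t$ vertices, any two of which have many even connections.

\begin{lemma}\label{lem:even}
Let $G$ be a graph with no totally odd $K_t$-immersion, and let $W$ be the set of branch vertices of a $K_{7t}$-immersion in $G$. Then there is a set $A\subseteq W$ of size $t$ such that, for all distinct $u,v\in A$, at least $2t$ vertices $z\in W\setminus A$ satisfy $p(uz)=p(vz)$.
\end{lemma}

\begin{proof}
We work in the complete graph on $W$, and define the \emph{weight} of a path to be the sum of $p$ over its edges. Partition $W$ into sets $S$ and $Z$ with $|S|=t$ and $|Z|=6t$. Let $\mathcal{P}$ be a maximal family of edge-disjoint paths of weight $1$, each of the form $ayzb$ with $a,b\in S$ and $y,z\in Z$, such that no two have the same pair of ends. Call an edge \emph{used} if it lies on a path in $\mathcal{P}$.

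Every vertex $w\in W$ has at most $t$ used edges to $Z$. Indeed, if $w\in S$, then $w$ lies on at most $t-1$ paths of $\mathcal{P}$, and is an end of each. If $w\in Z$, then each path of $\mathcal{P}$ through $w$ has one edge from $w$ to $Z$ and one from $w$ to $S$, and there are only $t$ edges from $w$ to $S$.

Some two vertices $a,b\in S$ are not joined by a path in $\mathcal{P}$, since otherwise replacing edges by their branch trails would give a totally odd $K_t$-immersion in $G$. There are at least $5t$ vertices $y\in Z$ with $ay$ unused. Let $A$ consist of $t$ of them that have the same value of $p(ay)$.

Let $u,v\in A$ be distinct. Of the $5t$ vertices $z\in Z\setminus A$, at least $5t-3t=2t$ have all three of $uz$, $vz$, and $bz$ unused. For each such $z$, the paths $auzb$ and $avzb$ consist of unused edges, so both have weight $0$ by the maximality of $\mathcal{P}$. As $p(au)=p(av)$, it follows that $p(uz)=p(vz)$.
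\end{proof}

\section{Excluding a totally odd $K_t$-immersion}

It remains to extend the odd trails of Lemma~\ref{lem:odd} by the even connections of Lemma~\ref{lem:even}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $F=\delta(X)$, and suppose that $G\setminus F$ has a $K_{7t}$-immersion, with set of branch vertices $W$. The union of its branch trails is connected and has no edge in $\delta(X)$. After replacing $X$ by its complement if necessary, we may assume that all vertices of these trails lie in $X$. Let $A=\{a_1,\dots,a_t\}\subseteq W$ be given by Lemma~\ref{lem:even}.

For $1\leq i<j\leq t$, let $e_{ij}$ be the first edge of $P_{a_ia_j}$. Apply Lemma~\ref{lem:odd} to these $\binom{t}{2}$ edges, with $a_i$ as the end of $e_{ij}$ at which the trail starts. We obtain edge-disjoint odd trails $T_{ij}$, where $T_{ij}$ has its edges in $F\cup\{e_{ij}\}$ and goes from $a_i$ to some vertex $c_{ij}\in A$. Moreover, the list of last vertices of these trails is a rearrangement of the list of first vertices.

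We still have to get from $c_{ij}$ to $a_j$. Call $(c_{ij},a_j)$ the \emph{demand} of $ij$. In the list of all $\binom{t}{2}$ demands, the vertex $a_k$ occurs $t-k$ times as the first entry and $k-1$ times as the second. So each vertex belongs to at most $t-1$ demands. Go through the demands with $c_{ij}\neq a_j$ in any order, and for each one choose $z_{ij}\in W\setminus A$ such that
\begin{enumerate}
\item $p(c_{ij}z_{ij})=p(a_jz_{ij})$, and
\item $z_{ij}$ was not chosen for an earlier demand containing $c_{ij}$ or $a_j$.
\end{enumerate}
This is possible because at least $2t$ vertices satisfy the first condition, and the second rules out at most $2(t-2)$ of them.

If $c_{ij}=a_j$, let $R_{ij}=T_{ij}$. Otherwise let $R_{ij}$ be the concatenation of $T_{ij}$, $P_{c_{ij}z_{ij}}$, and $P_{z_{ij}a_j}$. Then $R_{ij}$ goes from $a_i$ to $a_j$, and its length is odd by the first condition. By the second condition, no branch trail is appended twice. Each appended branch trail has one end outside $A$, so it contains none of the edges $e_{ij}$, and it has no edge in $F$. It is therefore edge-disjoint from all of the trails $T_{ij}$. Thus the $R_{ij}$ are edge-disjoint odd trails, and they form a totally odd $K_t$-immersion with branch vertices $A$. This is a contradiction.

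The last assertion of the theorem holds because $G$ is the union of the bipartite graph $(V(G),F)$ and $G\setminus F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coloring}]
Let $F=\delta(X)$ be a maximum cut of the given graph $G$. By Theorems~\ref{thm:main} and~\ref{thm:GLW}, the graph $G\setminus F$ has a proper coloring with $\lceil 3.54\cdot 7t+3\rceil\leq 25t+3$ colors. Using disjoint copies of these colors on $X$ and on $V(G)\setminus X$ gives a proper coloring of $G$.
\end{proof}

McFarland~\cite{McFarland} observed that the decomposition also exists when the excluded $K_t$-immersion has an arbitrary prescribed parity on each branch trail. Our proof gives this too, again with $7t$. In Lemma~\ref{lem:even}, require each path of $\mathcal{P}$ to have the weight prescribed for its ends. Then $auzb$ and $avzb$ both have the wrong weight, and so their weights are still equal. In the proof of Theorem~\ref{thm:main}, apply Lemma~\ref{lem:odd} only to the pairs that should be odd, and for the other pairs let $T_{ij}$ be the trail of length zero at $a_i$.

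\section{Algorithms}

The maximality of $F$ was needed only for the flow in Lemma~\ref{lem:odd}. When that flow does not exist, a minimum cut shows how to enlarge $F$.

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Compute the parities of the branch trails, and build the family $\mathcal{P}$ of Lemma~\ref{lem:even} by trying each of the $\mathcal{O}(t^4)$ candidate paths once. This gives either a totally odd $K_t$-immersion or the set $A$. In the latter case, form the graph $H$ of Lemma~\ref{lem:odd} for the $m=\binom{t}{2}$ edges $e_{ij}$, and run at most $m$ augmenting path searches from $x$ to $y$.

If we find $m$ edge-disjoint paths, then the proof of Theorem~\ref{thm:main} completes them to a totally odd $K_t$-immersion. Otherwise we find $U\subseteq V(G)$ such that $U\cup\{x\}$ defines a cut of $H$ with fewer than $m$ edges. The count in Lemma~\ref{lem:odd} shows that $U$ violates~\eqref{eq:cut}, so $F\mathbin{\triangle}\delta(U)$ is a cut larger than $F$. Since $|E(G)|\geq\binom{7t}{2}$, all of these steps fit within the stated time.
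\end{proof}

To compute a decomposition, start from $F=\varnothing$ and apply Theorem~\ref{thm:algorithm} for as long as $G\setminus F$ has a $K_{7t}$-immersion. The cut can grow at most $|E(G)|$ times. This procedure needs a subroutine that finds a $K_{7t}$-immersion whenever one exists. One that runs in time $\mathcal{O}_t(|V(G)|^4+|E(G)|)$ is derived from~\cite{GKMW} in~\cite[Corollary~5.2]{McFarland}. With it, we find either a totally odd $K_t$-immersion or a cut $F$ such that $G\setminus F$ has no $K_{7t}$-immersion, in time $\mathcal{O}_t(|V(G)|^4|E(G)|+|E(G)|^2)$. This subroutine plays no part in the proofs above.

\begin{thebibliography}{99}

\bibitem{AbuKhzamLangston}
F.~N. Abu-Khzam and M.~A. Langston.
Graph coloring and the immersion order.
In \emph{Computing and Combinatorics}, Lecture Notes in Comput. Sci. 2697, pages 394--403, 2003.

\bibitem{Bustamante}
S.~Bustamante.
Totally odd clique immersions in graphs with bounded independence number.
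arXiv:2611.28470, 2026.

\bibitem{Churchley}
R.~Churchley.
\emph{Odd disjoint trails and totally odd graph immersions}.
PhD thesis, Simon Fraser University, 2017.

\bibitem{DeVos}
M.~DeVos, Z.~Dvo\v{r}\'ak, J.~Fox, J.~McDonald, B.~Mohar, and D.~Scheide.
A minimum degree condition forcing complete graph immersion.
\emph{Combinatorica}, 34:279--298, 2014.

\bibitem{Diestel}
R.~Diestel.
\emph{Graph Theory}.
Springer, fifth edition, 2017.

\bibitem{EcheverriaMcDonald}
H.~Echeverr\'ia and J.~McDonald.
Coloring graphs with independence number two and no odd clique immersions.
arXiv:2605.04022, 2026.

\bibitem{GLW}
G.~Gauthier, T.-N. Le, and P.~Wollan.
Forcing clique immersions through chromatic number.
\emph{European J. Combin.}, 81:98--118, 2019.

\bibitem{GGRSV}
J.~Geelen, B.~Gerards, B.~Reed, P.~Seymour, and A.~Vetta.
On the odd-minor variant of Hadwiger's conjecture.
\emph{J. Combin. Theory Ser. B}, 99:20--29, 2009.

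\bibitem{GeelenGuenin}
J.~Geelen and B.~Guenin.
Packing odd circuits in Eulerian graphs.
\emph{J. Combin. Theory Ser. B}, 86:280--295, 2002.

\bibitem{GKMW}
M.~Grohe, K.~Kawarabayashi, D.~Marx, and P.~Wollan.
Finding topological subgraphs is fixed-parameter tractable.
In \emph{Proc. 43rd ACM Symposium on Theory of Computing}, pages 479--488, 2011.

\bibitem{Hadwiger}
H.~Hadwiger.
\"Uber eine Klassifikation der Streckenkomplexe.
\emph{Vierteljschr. Naturforsch. Ges. Z\"urich}, 88:133--142, 1943.

\bibitem{JQT}
A.~Jim\'enez, D.~A. Quiroz, and C.~Thraves Caro.
Totally odd immersions in line graphs.
\emph{Discrete Math.}, 347, 2024.

\bibitem{Kawarabayashi}
K.~Kawarabayashi.
Totally odd subdivisions and parity subdivisions: structures and coloring.
In \emph{Proc. 24th ACM-SIAM Symposium on Discrete Algorithms}, 2013.

\bibitem{LescureMeyniel}
F.~Lescure and H.~Meyniel.
On a problem upon configurations contained in graphs with given chromatic number.
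\emph{Ann. Discrete Math.}, 41:325--331, 1989.

\bibitem{MMW}
R.~McCarty, C.~McFarland, and P.~Wollan.
The structure of group-labeled graphs forbidding an immersion.
arXiv:2603.08820, 2026.

\bibitem{McFarland}
C.~McFarland.
Coloring graphs with no totally odd clique immersion.
arXiv:2508.08119, 2025; revised July 2026.

\bibitem{NorinSteiner}
S.~Norin and R.~Steiner.
A proof of the linear Hadwiger conjecture.
arXiv:2610.05291, 2026.

\bibitem{Seymour}
P.~D. Seymour.
Matroids and multicommodity flows.
\emph{European J. Combin.}, 2:257--290, 1981.

\bibitem{Steiner}
R.~Steiner.
Asymptotic equivalence of Hadwiger's conjecture and its odd minor-variant.
\emph{J. Combin. Theory Ser. B}, 155:45--51, 2022.

\end{thebibliography}

\end{document}
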